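\documentclass[pra,aps,onecolumn,nofootinbib]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

\title{Single photon with fixed or independent reference states:\\
an exact local model, and Bell violations outside its scope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das {\it et al.} [arXiv:2107.07951] showed that the single-photon CHSH violation claimed by Cooper and Dunningham does not occur. We prove that the observables in question violate no Bell inequality at all. We give an exact local hidden variable model for all transmittivities, all phases and arbitrary fixed strengths of the local oscillators. The obstacle is the choice of detection events: with another choice, the same interferometer violates the CHSH inequality at every fixed nonzero oscillator strength. We also find exactly which reference states allow a violation with passive optics and photon counting. Any two independent, phase-random, non-vacuum sources suffice, if their unused light is interfered at a third station. This answers the question left open by Das {\it et al.}
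\end{abstract}

\maketitle

\section{Introduction}

Ref.~\cite{CD} proposed a Bell test for one photon divided by a 50-50 beamsplitter. As in the scheme of Tan, Walls and Collett \cite{TWC}, each observer mixes the received mode with a local oscillator of fixed strength. The settings are the transmittivities of the local beamsplitters. The oscillators were also argued to be allowed to come from independent sources, with their relative phase measured separately.

In the Comment \cite{Comment}, Das {\it et al.} analysed this test for the observables whose favorable event is one photon in the first local detector and none in the second. They evaluated the CHSH expression for the settings of \cite{CD} and found that it does not exceed $2$. For more general pairs of settings they reported that no violation was observed. They inferred that the oscillator strength probably has to change with the setting, and left open whether a correct test can use independent oscillators.

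Three questions therefore remain. Can these observables violate some other Bell inequality, perhaps with many settings? Is a varying oscillator strength really needed? Can the references be independent? We show that the answers are no, no and yes.

\subsection{Caveat}

A local model for fixed oscillators is already known \cite{NoGo,Detecting}. It concerns the configuration of \cite{TWC}, with 50-50 beamsplitters and mean oscillator photon number below $0.87$, so it does not cover tunable beamsplitters. It adapts a detection-loophole model of Larsson \cite{Larsson} and completes it with trivial submodels. We follow the same plan, starting from the model of Gisin and Gisin \cite{GG}. The new step is to combine two differently deformed copies of that model, which is what allows us to reach arbitrarily weak oscillators.

Valid single-photon Bell tests are also known. Those of \cite{Can,Optimal}, which develop the scheme of Hardy \cite{Hardy}, change the oscillator strength between settings. Banaszek and W\'odkiewicz \cite{BW} used no-click events after a displacement, which is the limit of an infinitely strong oscillator and a vanishing reflectivity. Brask, Chaves and Brunner \cite{BCB} showed that one zero and one small displacement per side tolerate any finite Gaussian phase noise. We borrow the no-click events and this choice of settings, and treat exactly a finite reference in an arbitrary quantum state.

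Paterek {\it et al.} \cite{Paterek} proved that references prepared by number-conserving local operations and classical communication never give a violation. For jointly prepared references they obtained violations with general number-conserving projective measurements. Our criterion for the single photon needs only beamsplitters, phase shifts and photon counters.

\subsection{Timeliness}

A single-photon Bell experiment with a second photon as the reference has recently been performed \cite{Kun}, and the requirements for a loophole-free test with strong oscillators have been worked out \cite{Wildfeuer}. The latter work cites \cite{Comment} as a limit on the use of independent references, and sets that variant aside. It is therefore useful to know what such experiments actually demand of the reference light.

\section{The setup}

Alice holds the signal mode $b_1$ and the reference mode $a_1$, and Bob holds $b_2$ and $a_2$. With coherent references the input state is
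\begin{equation}
\ket{\Psi}=\ket{\alpha_1}_{a_1}\frac{1}{\sqrt2}\big(\ket{0,1}+i\ket{1,0}\big)_{b_1b_2}\ket{\alpha_2}_{a_2},
\qquad \alpha_1=\sqrt{x}\,e^{i\phi_1},\quad \alpha_2=\sqrt{y}\,e^{i\phi_2}.
\end{equation}
We call $x$ and $y$ the strengths and put $\Delta\phi=\phi_1-\phi_2$. Alice's beamsplitter has the output modes
\begin{equation}
c_1=\cos\tfrac{\xi}{2}\,a_1+\sin\tfrac{\xi}{2}\,b_1,\qquad
d_1=-\sin\tfrac{\xi}{2}\,a_1+\cos\tfrac{\xi}{2}\,b_1 ,
\end{equation}
with transmittivity $T=\cos^2\frac\xi2$ and reflectivity $R=1-T$. Bob's has the angle $\eta$. Other conventions differ by local phases. A \emph{pattern} $(k,l)$ is the local event of $k$ photons in $c_j$ and $l$ photons in $d_j$. The observables of \cite{Comment} equal $-1$ for the pattern $(1,0)$ and $+1$ otherwise. Detectors are ideal unless stated otherwise.

Fix a setting and a pattern on each side. Let $u_0$ and $u_1$ be the amplitudes of Alice's pattern when $b_1$ contains no photon and one photon, respectively. Define $v_0$ and $v_1$ in the same way for Bob, with an extra factor $-i$ included in $v_0$. The joint and local probabilities of the patterns are
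\begin{equation}\label{probs}
P_{AB}=\tfrac12|u_0v_1-u_1v_0|^2,\qquad P_A=\tfrac12\|u\|^2,\qquad P_B=\tfrac12\|v\|^2 .
\end{equation}
A pattern with $k+l=K\ge1$ can arise only from the two orthogonal inputs $\ket{K,0}_{a_1b_1}$ and $\ket{K-1,1}_{a_1b_1}$. For $x>0$, unitarity of the beamsplitter thus gives
\begin{equation}\label{bessel}
\frac{|u_0|^2}{\pi_K}+\frac{|u_1|^2}{\pi_{K-1}}\le1,\qquad \pi_K=e^{-x}\frac{x^K}{K!}.
\end{equation}
The same holds for $v$, with $y$ in place of $x$.

\section{Analysis}

Let $A,A'$ be events for two settings of Alice, and $B,B'$ events for two settings of Bob. We use the lower Clauser-Horne inequality \cite{CH} in the form
\begin{equation}\label{W}
W=P(A',B')-P(A',B)-P(A,B')-P(\neg A,\neg B)\le0 .
\end{equation}
It holds in every local hidden variable (LHV) model, since at least one of $A$, $B$ and $(\neg A,\neg B)$ always occurs. For the associated $\pm1$ observables one has
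\begin{equation}
CHSH=E(A,B)+E(A',B)+E(A,B')-E(A',B')=-2-4W .
\end{equation}

\subsection{An exact local model}

\noindent{\bf Result 1.} {\em Fix any strengths $x$ and $y$. Let a local setting consist of a beamsplitter angle, an oscillator phase and one favorable pattern $(k,l)\ne(0,0)$, and let the outcome be whether that pattern occurs. Then a single LHV model reproduces the quantum probabilities for all settings.}
\medskip

The outcomes are dichotomic, so it is enough to reproduce \eqref{probs}. By symmetry we take $x\ge y$. If $y=0$, then $v_0=0$, and \eqref{probs} is reproduced by tossing a coin which decides where the photon goes. Assume from now on that $y>0$.

\medskip\noindent{\it An integral identity.}
For $\kappa>0$ put $\tilde u=(u_0/\sqrt\kappa,\,u_1)^{\rm T}$ and $\bm u=\tilde u^\dagger\bm\sigma\tilde u$, where $\bm\sigma$ are the Pauli matrices. This Bloch vector has the length
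\begin{equation}
N_\kappa(u)=|u_0|^2/\kappa+|u_1|^2 .
\end{equation}
Define $\bm v$ likewise. Lagrange's identity gives $P_{AB}=\frac\kappa4(|\bm u||\bm v|-\bm u\cdot\bm v)$.

Let a bar denote the uniform average over unit vectors $\bm\lambda$, let $H$ be the step function, and write $t_+=(|t|+t)/2$. We have $\overline{|\bm u\cdot\bm\lambda|}=|\bm u|/2$ and $\overline{\bm\lambda H(-\bm v\cdot\bm\lambda)}=-\bm v/(4|\bm v|)$. Also, multiplying an even function of $\bm\lambda$ by $H(-\bm v\cdot\bm\lambda)$ halves its average. Hence
\begin{equation}\label{GGid}
P_{AB}=2\kappa\,N_\kappa(v)\,\overline{(\bm u\cdot\bm\lambda)_+\,H(-\bm v\cdot\bm\lambda)}
\qquad\text{for every }\kappa>0 .
\end{equation}
For $\kappa=1$ this is the identity behind the model of \cite{GG}.

\medskip\noindent{\it Strong oscillator.}
If $x\ge1$, every $\pi_K$ is below $1/2$, because $\pi_0\le1/e$ and $\pi_K\le K^Ke^{-K}/K!\le(2\pi K)^{-1/2}$ for $K\ge1$. By \eqref{bessel}, $\|u\|^2\le1/2$ and $\|v\|^2\le1$. Take $\kappa=1$ and a uniform $\bm\lambda$. Alice reports her favorable event with probability $2(\bm u\cdot\bm\lambda)_+$, and Bob reports his with probability $\|v\|^2H(-\bm v\cdot\bm\lambda)$. This gives all three probabilities \eqref{probs}.

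\medskip\noindent{\it Weak oscillators: a family of submodels.}
It remains to treat $0<y\le x<1$. Put $q_1=e^{-x}$ and $q_2=e^{-y}$. Now $\pi_K$ decreases with $K$, so \eqref{bessel} gives, for all settings,
\begin{equation}\label{ell}
N_x(u)\le q_1\le\frac1{1+x},\qquad N_y(v)\le q_2\le\frac1{1+y}.
\end{equation}
We shall use nothing else about the measurements.

Let $\epsilon=x/\kappa$ and $D={\rm diag}(\sqrt\epsilon,1)$. By \eqref{ell}, $\tilde u=\sqrt{q_1}Dw$ with $\|w\|\le1$. The matrix $D(\bm\lambda\cdot\bm\sigma)D$ has trace $(\epsilon-1)\lambda_z$ and determinant $-\epsilon$. Its positive eigenvalue provides a bound which does not depend on the setting:
\begin{equation}\label{m}
(\bm u\cdot\bm\lambda)_+\le m(\bm\lambda)=q_1\Big[\tfrac12(\epsilon-1)\lambda_z+\sqrt{\tfrac14(1-\epsilon)^2\lambda_z^2+\epsilon}\,\Big].
\end{equation}
Since $\lambda_z$ is uniform on $[-1,1]$, an elementary integration gives
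\begin{equation}
\overline m=q_1\Big[\frac{1+\epsilon}4+\frac{\epsilon\,\ell(\epsilon)}2\Big],\qquad
\ell(\epsilon)=\frac{\ln(1/\epsilon)}{1-\epsilon},\quad \ell(1)=1 .
\end{equation}

A submodel is specified by $\kappa$, a constant $c>0$ and a function $\gamma(v)\ge0$. Its hidden variable has the unnormalized density $2c\kappa q_2\,m(\bm\lambda)$ with respect to the uniform distribution. Alice and Bob report their favorable events with probabilities
\begin{equation}\label{resp}
f=\frac{(\bm u\cdot\bm\lambda)_+}{m(\bm\lambda)},\qquad
g=\frac{\gamma(v)N_\kappa(v)}{c\,q_2}\,H(-\bm v\cdot\bm\lambda),
\end{equation}
with $g=0$ for $v=0$. By \eqref{m} we have $f\le1$. We have $g\le1$ provided that
\begin{equation}\label{adm}
\gamma(v)N_\kappa(v)\le c\,q_2 .
\end{equation}
By \eqref{GGid}, the submodel contributes $\gamma(v)P_{AB}$ to the joint probability. Its total weight $M$, and its contributions $F$ and $G$ to the local probabilities of Alice and Bob, are
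\begin{align}
M&=2c\kappa q_2\overline m=c\,q_1q_2\Big[\frac{\kappa+x}2+x\,\ell(\epsilon)\Big],\label{M}\\
F&=\tfrac12c\kappa q_2N_\kappa(u)=\frac{c\,q_2}2\big(|u_0|^2+\kappa|u_1|^2\big),\label{F}\\
G&=\gamma(v)\Big[\kappa N_\kappa(v)\,\overline m+\frac{q_1(1-\epsilon)}4\big(|v_0|^2-\kappa|v_1|^2\big)\Big]
=\frac{q_1\gamma(v)}2\Big[|v_0|^2+x|v_1|^2+x\,\ell(\epsilon)N_\kappa(v)\Big].\label{G}
\end{align}
The two terms in the first expression for $G$ come from the even and odd parts of $m$.

\medskip\noindent{\it Combining two submodels.}
We use the submodels
\begin{equation}
(\kappa,c,\gamma)=(y,\;1-x,\;1-\theta)\quad\text{and}\quad(1/x,\;x,\;\theta),
\qquad\text{where}\quad
\theta(v)=\min\Big\{1,\frac{xN_y(v)}{N_{1/x}(v)}\Big\}.
\end{equation}
As $N_y\ge N_{1/x}$, we have $x\le\theta\le1$. Therefore $(1-\theta)N_y\le(1-x)q_2$ and $\theta N_{1/x}\le xN_y\le xq_2$, so both submodels obey \eqref{adm}. Their joint probabilities add up to $P_{AB}$ exactly. We must check that their local probabilities are not too large, and that enough weight is left to supply the missing part.

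From here on $M$, $F$ and $G$ denote sums over the two submodels. Introduce
\begin{equation}
s=\frac yx,\qquad \ell_1=\ell(x/y),\qquad \ell_2=\ell(x^2),\qquad
\Lambda=(1-x)\ell_1+x\ell_2,\qquad \kappa_*=1+(1-x)y .
\end{equation}
For $\epsilon=e^{-2\tau}$ one has $\sqrt\epsilon\,\ell(\epsilon)=\tau/\sinh\tau\le1$. Moreover $\ell(\epsilon)\ge1$ for $\epsilon\le1$. Thus
\begin{equation}\label{lb}
\ell_1\le\sqrt s\le1\le\ell_2\le1/x .
\end{equation}

By \eqref{F}, Alice's missing probability is
\begin{equation}
P_A-F=\tfrac12\big[(1-q_2)|u_0|^2+(1-q_2\kappa_*)|u_1|^2\big].
\end{equation}
Here $(1-q_2\kappa_*)-x(1-q_2)=(1-x)[1-q_2(1+y)]\ge0$. Together with \eqref{ell} this gives
\begin{equation}\label{rA}
0\le P_A-F\le r_A=\tfrac12q_1(1-q_2\kappa_*).
\end{equation}

For Bob, \eqref{G} gives
\begin{equation}
G=\frac{q_1}2\big[|v_0|^2+x|v_1|^2+xJ\big],\qquad
J=(1-\theta)\ell_1N_y(v)+\theta\ell_2N_{1/x}(v).
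\end{equation}
Whenever $\theta<1$ we have $xN_y<N_{1/x}$. So \eqref{lb} implies $xJ\le N_{1/x}(v)=x|v_0|^2+|v_1|^2$, and hence $G\le\frac12q_1(1+x)\|v\|^2\le P_B$. In the other direction, $N_\kappa(v)\ge|v_1|^2$, $\theta\ge x$ and $\ell_2\ge\ell_1$ imply $J\ge\Lambda|v_1|^2$. Using \eqref{ell} again,
\begin{equation}\label{rB}
0\le P_B-G\le r_B=\tfrac12q_2\max\big\{y(1-q_1),\;1-xq_1(1+\Lambda)\big\}.
\end{equation}

We add three trivial submodels. With weight $r_A$, Alice reports her event with probability $(P_A-F)/r_A$ and Bob never reports his. With weight $r_B$, Bob reports his event with probability $(P_B-G)/r_B$ and Alice never reports hers. With the remaining weight neither event occurs. No weight depends on the settings, and all of \eqref{probs} is now reproduced. The construction is a valid LHV model provided that
\begin{equation}\label{norm}
M+r_A+r_B=\frac{q_1}2+xq_1q_2\Big(\frac12+\Lambda\Big)+r_B\le1 ,
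\end{equation}
where the equality follows from \eqref{M} and \eqref{rA}.

\medskip\noindent{\it Normalization.}
Suppose that the first entry attains the maximum in \eqref{rB}. By \eqref{lb}, $\Lambda\le1+(1-x)(1+s)/2$. Therefore
\begin{align}
M+r_A+r_B&\le\frac{q_1}2+q_2\Big[xq_1\Big(2-\frac x2\Big)+\frac y2(1-xq_1)\Big]\nonumber\\
&\le\frac{q_1}2+\max\Big\{xq_1\Big(2-\frac x2\Big),\,\frac12\Big\}
=\max\Big\{q_1\Big[1+x-\frac{(1-x)^2}2\Big],\,\frac{1+q_1}2\Big\}\le1 .
\end{align}
The second step uses $q_2\le1/(1+y)$, and the last one uses $q_1\le1/(1+x)$.

If the second entry attains the maximum, the total weight is $\frac12(q_1+q_2+xq_1q_2\Lambda)$. By \eqref{ell} it is at most $1$ whenever
\begin{equation}\label{Lam}
\Lambda\le1+(1+2x)s .
\end{equation}
To prove this, note first that
\begin{equation}\label{Lam1}
(1-x)\ell_1\le(1-x)\sqrt s\le(1+2x)s+\frac{(1-x)^2}{4+8x}.
\end{equation}
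Next put $x=e^{-\tau}$. From $\sinh\tau\ge\tau+\tau^3/6$ and $\tau\ge2\tanh\frac\tau2=2\frac{1-x}{1+x}$ we get
\begin{equation}\label{Lam2}
1-x\ell_2=1-\frac\tau{\sinh\tau}\ge\frac{\tau^2}{6+\tau^2}\ge\frac{2(1-x)^2}{5+2x+5x^2}\ge\frac{(1-x)^2}{4+8x}.
\end{equation}
Inequalities \eqref{Lam1} and \eqref{Lam2} give \eqref{Lam}. This establishes \eqref{norm} and completes the proof of Result 1.

\medskip
The model extends to any reference which is a setting-independent mixture of products of coherent states, however correlated. One simply adds their amplitudes to the hidden variables. It also extends to detectors of a common efficiency below one. Such a loss can be moved in front of the beamsplitters, where it rescales $x$ and $y$ and admixes a product state.

\subsection{Violations with fixed local oscillators}

Result 1 fails if the strengths may depend on the settings \cite{Optimal}. It also fails if a favorable event may consist of \emph{two} patterns. To see this, take $x=y$ and $\Delta\phi=\pi/2$. Let $A'$ and $B'$ be the pattern $(0,1)$ at $\xi=\eta$ with $R=1/4$. Let $A$ and $B$ be the event ``$(0,1)$ or $(1,1)$'' at $\xi=\eta=0$. With $h=(1+x)e^{-x}\ge1-x^2/2$ we have
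\begin{equation}
P(A',B')=2xRTe^{-2x},\qquad P(A',B)=P(A,B')=\tfrac12xRe^{-x}h,\qquad P(\neg A,\neg B)=1-h .
\end{equation}
For $0<x\le1/8$ it follows that
\begin{equation}
W=\frac x8(1-2x)e^{-2x}-(1-h)\ge\frac x8\big[(1-2x)^2-4x\big]>0 .
\end{equation}

To cover all strengths we ignore the detectors in $c_j$ altogether. We now allow any state $\rho$ of the modes $a_1a_2$ which is uncorrelated with the photon, independent of the settings, and has finite mean values of $n_j=a_j^\dagger a_j$. Brackets denote averages in $\rho$.

\medskip
\noindent{\bf Result 2.} {\em Let all four events be ``no click in $d_j$'', with unprimed angles $0$ and primed angles $\xi$ and $\eta=\pm\xi$. Then
\begin{equation}\label{slope}
\lim_{R\to0}W/R=\pm\,{\rm Im}\ev{a_2^\dagger a_1}.
\end{equation}
Hence every reference with ${\rm Im}\ev{a_2^\dagger a_1}\ne0$ gives a violation. For coherent oscillators with any $x=y>0$ and $\Delta\phi=\pi/2$, the choice $\eta=\xi$, $R=1/(4+4x)$ gives}
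\begin{equation}\label{explicit}
|CHSH|>2+\frac{x}{4(1+x)} .
\end{equation}

The no-click operator $\Pi$ projects onto the span of the vectors $(c^\dagger)^K\ket{0,0}/\sqrt{K!}$. Expanding them up to one photon in $b$, we find its blocks as operators on the reference mode:
\begin{equation}
\bra0\Pi\ket0_b=T^{n},\qquad \bra1\Pi\ket1_b=R(n+1)T^{n},\qquad
\bra1\Pi\ket0_b=\sin\tfrac\xi2\cos\tfrac\xi2\;T^{n}a .
\end{equation}
At zero angle, no click means that $b_j$ is empty. Hence $P(\neg A,\neg B)=0$, $P(A',B)=\frac R2\ev{(n_1+1)T^{n_1}}$ and $P(A,B')=\frac R2\ev{(n_2+1)T^{n_2}}$, while
\begin{equation}\label{joint}
P(A',B')=\frac R2\ev{(n_1+n_2+2)T^{n_1+n_2}}\pm RT\,{\rm Im}\ev{a_2^\dagger T^{n_1+n_2}a_1}.
\end{equation}
Substitution into \eqref{W} gives
\begin{equation}\label{Wgen}
\frac WR=\pm T\,{\rm Im}\ev{a_2^\dagger T^{n_1+n_2}a_1}
-\frac12\big\langle(n_1+1)T^{n_1}(1-T^{n_2})+(n_2+1)T^{n_2}(1-T^{n_1})\big\rangle .
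\end{equation}
Define
\begin{equation}\label{z}
z_{nm}=\sqrt{(n+1)(m+1)}\,\bra{n+1,m}\rho\ket{n,m+1}.
\end{equation}
Then $\ev{a_2^\dagger T^{n_1+n_2}a_1}=\sum_{n,m}z_{nm}T^{n+m}$, and positivity of $\rho$ gives $\sum_{n,m}|z_{nm}|\le\frac12\ev{n_1+n_2}<\infty$. Dominated convergence applies to both terms of \eqref{Wgen} as $T\to1$, which proves \eqref{slope}.

For coherent oscillators with $x=y$ and $\eta=\xi$, Eq.~\eqref{Wgen} becomes
\begin{equation}\label{Wcoh}
W=Re^{-2xR}\big[xT\sin\Delta\phi-(1+xT)(e^{xR}-1)\big].
\end{equation}
For $R=1/(4+4x)$ we have $T\ge3/4$ and $xR\le1/4$, so that $e^{xR}-1\le xR/(1-xR/2)\le\frac87xR$. At $\Delta\phi=\pi/2$ the square bracket is then at least $(\frac34-\frac27)x=\frac{13}{28}x$. Thus $4W\ge\frac{13}{28}e^{-1/2}x/(1+x)$, which proves \eqref{explicit}. At the strength $x=1$ chosen in \cite{CD}, the reflectivities $0$ and $1/8$ give
\begin{equation}
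|CHSH|=2+\tfrac1{16}\big(22e^{-1/4}-15e^{-1/8}\big)\approx2.24 .
\end{equation}

One might object that the setting $R=0$ hides the oscillator from the monitored detector, and so amounts to switching it off. For $x=y>(1+\sqrt2)/2$ this setting can be avoided too. Keep $\xi=\eta$ fixed and vary only the phases, as in \cite{TWC}. With $p=e^{-xR}$ and $r=Rp(1+xT)$, the local no-click probability is $(p+r)/2$, and \eqref{joint} gives the correlator
\begin{equation}
E=(1-2p)(1-2r)+4xRTp^2\sin\Delta\phi .
\end{equation}
The usual choice of phases makes the CHSH combination of the sines equal to $-2\sqrt2$. Then
\begin{equation}
-CHSH=2+4R\big[2(\sqrt2-1)x-1\big]+O(R^2),
\end{equation}
which exceeds $2$ for small $R$. In this test no intensity anywhere in the interferometer depends on the settings.

\subsection{Which reference states allow a violation}

If the beamsplitter angle may depend on a preliminary local photon count, Result 2 turns into an exact criterion.

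\medskip
\noindent{\bf Result 3.} {\em If all the numbers $z_{nm}$ of \eqref{z} vanish, every set of measurements commuting with the total local photon numbers has an LHV model. Otherwise the CHSH inequality can be violated with beamsplitters, a fixed phase shift, photon counters and one step of local feed-forward, without discarding any runs.}
\medskip

The first part follows the argument of \cite{Paterek}. Let $Q$ be a local measurement operator commuting with $a^\dagger a+b^\dagger b$. Its block $\bra1Q\ket0_b$ lowers $a^\dagger a$ by exactly one. The interference term in any joint probability is therefore a linear combination of the $z_{nm}$ and their conjugates, and it vanishes. The blocks $\bra0Q\ket0_b$ and $\bra1Q\ket1_b$ are diagonal in the Fock basis. So the location of the photon and the values of $n_1$ and $n_2$ serve as hidden variables.

For the second part, each observer first sends the reference through a 50-50 beamsplitter and counts the photons in one output. The other output is the new reference. The Kraus operator for the count $k$ acts as $L_k\ket n=\sqrt{b_k(n)}\ket{n-k}$, with $b_k(n)=2^{-n}\binom nk$. It satisfies $L_k^\dagger aL_k=b_k(a^\dagger a)\,a/\sqrt2$. The probability of the counts $(k,l)$, multiplied by the conditional value of $\ev{a_2^\dagger a_1}$, is thus $Z_{kl}=\frac12\sum_{n,m}z_{nm}b_k(n)b_l(m)$. For $|t_1|,|t_2|<1$,
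\begin{equation}
\sum_{k,l}Z_{kl}\,t_1^kt_2^l=\frac12\sum_{n,m}z_{nm}\Big(\frac{1+t_1}2\Big)^n\Big(\frac{1+t_2}2\Big)^m .
\end{equation}
The series converge absolutely, and the right side vanishes identically only if all $z_{nm}$ do. Hence some $Z_{kl}$ is nonzero, and a fixed phase shift in $a_1$ makes it imaginary.

Alice applies her primed angle only if her count is this $k$, and otherwise uses the angle $0$ for both settings. Bob does the same with $l$. For every other pair of counts we have $A'=A$ or $B'=B$, so the conditional value of $W$ is $-P(A,B)-P(\neg A,\neg B)=0$. For the pair $(k,l)$ it is positive for small $R$ and the right sign of $\eta$, by Result 2. Therefore $W>0$ on the whole ensemble.

\subsection{Completely independent reference states}

We finally turn to the third scheme of \cite{CD}. The observers have independent sources in phase-random states $\sum_NP_j(N)\ket N\bra N$ with finite mean photon numbers. Each source is divided, by a fixed beamsplitter of transmittivity $0<t_j<1$, between the reference mode $a_j$ and a spare mode $e_j$. The state of $a_1a_2$ alone has all $z_{nm}=0$, so by Result 3 it gives no violation.

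The spare modes are sent to a third observer, Charlie. He mixes them on a 50-50 beamsplitter with outputs $f_1^\dagger=(e_1^\dagger+ie_2^\dagger)/\sqrt2$ and $f_2^\dagger=(ie_1^\dagger+e_2^\dagger)/\sqrt2$. He records $\zeta=+1$ if a detector in $f_1$ does not click, and $\zeta=-1$ if it does. Alice chooses between the angles $0$ and $\xi$, and Bob among $0$, $\xi$ and $-\xi$. Neither needs to know $\zeta$. Let $W_\zeta$ be the expression \eqref{W} for the no-click events in $d_j$, conditioned on $\zeta$, with Bob's primed angle $\zeta\xi$. Every LHV model in which $\zeta$ is not influenced by the settings obeys $W_{\pm}\le0$, as in an event-ready test \cite{ZZHE}.

\medskip
\noindent{\bf Result 4.} {\em If neither source is the vacuum, then $W_+>0$ and $W_->0$ for all sufficiently small $R>0$.}
\medskip

A Fock state $\ket{N_j}$ is divided into $\sum_k\beta_j(k)\ket{N_j-k}_{a_j}\ket k_{e_j}$, with $\beta_j(k)>0$ for $0\le k\le N_j$. Charlie's no-click projector $\Pi_C$ has the matrix elements
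\begin{equation}
\bra{k+1,l}\Pi_C\ket{k,l+1}=i\,\omega_{kl},\qquad
\omega_{kl}=2^{-(k+l+1)}\sqrt{\binom{k+l+1}{k}\binom{k+l+1}{l}}>0 .
\end{equation}
For the sources $\ket{N_1}$ and $\ket{N_2}$ we obtain
\begin{equation}
\ev{a_2^\dagger a_1\,\Pi_C}=i\sum_{k=0}^{N_1-1}\sum_{l=0}^{N_2-1}\omega_{kl}\sqrt{(N_1-k)(N_2-l)}\;\beta_1(k)\beta_1(k+1)\beta_2(l)\beta_2(l+1).
\end{equation}
The sum is positive if $N_1,N_2\ge1$ and is zero otherwise. Averaging with $P_1(N_1)P_2(N_2)$ gives ${\rm Im}\ev{a_2^\dagger a_1\Pi_C}>0$. Without conditioning $\ev{a_2^\dagger a_1}=0$, and so ${\rm Im}\ev{a_2^\dagger a_1(1-\Pi_C)}<0$. Thus both values of $\zeta$ occur. In each case the conditional reference has finite mean photon numbers, and its ${\rm Im}\ev{a_2^\dagger a_1}$ has the sign of $\zeta$. Result 4 now follows from \eqref{slope}.

As an example, take two phase-random lasers, each with mean photon number $x$ in $a_j$ and $\nu$ in $e_j$. At a given phase difference Charlie obtains $\zeta=+1$ with probability $e^{-\nu(1-\sin\Delta\phi)}$. This outcome therefore has the overall probability $e^{-\nu}I_0(\nu)$, where $I_k$ are the modified Bessel functions. The value of $W_+$ is given by \eqref{Wcoh} with $\sin\Delta\phi$ replaced by $I_1(\nu)/I_0(\nu)$. For $x=1$, $\nu=2$ and $R=1/8$, the probability is about $0.31$ and the conditional $|CHSH|$ is about $2.14$.

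\section{Discussion}

The questions raised by \cite{Comment} are answered as follows.
\begin{itemize}
\item For the observables analysed there, fixed oscillator strengths exclude the violation of every Bell inequality, with any number of settings. Within that class of observables the strength must indeed be varied.
\item For the interferometer itself there is no such requirement. One on-off detector per side gives a violation at every fixed nonzero strength, with the transmittivities as the only settings.
\item Independent references can be used, as Cooper and Dunningham intended, once the detection events are changed. One bit from the comparison of the spare light is enough. Without any comparison there is no violation.
\end{itemize}

For laser or thermal sources, the reference conditioned on any measurement of Charlie is a mixture of products of coherent states. The only entanglement shared by Alice and Bob is then that of the divided photon. By Result 1, no measurement of Charlie can rescue the original observables in this case. For nonclassical sources Result 4 still holds, but Charlie's detection may entangle the references, so we do not attribute the violation to the photon alone.

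The quantum predictions do not depend on when Charlie measures. In a loophole-free test, however, his detection must lie outside the future light cones of the setting choices. All our violations are for ideal detectors and perfect mode matching, and we do not claim that they are maximal. We leave open the lowest detection efficiency at which a reference of a given finite strength still allows a violation.

\end{document}
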